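\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,amsopn,url}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Cech}{\check{C}}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\phi}{\varphi}

\title[A sharp Dedekind-Mertens theorem]{A sharp Dedekind-Mertens theorem for power series over arbitrary rings}
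\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We remove the Noetherian hypothesis from the Dedekind-Mertens theorem of Epstein and Shapiro.  The exponent grows by at most the Krull dimension of the ring, and by at most the number of primes in a longest chain in its non-Noetherian locus.  Both bounds are sharp.  We also characterize the rings over which, for series of finitely generated content, the exponent does not grow at all.
\end{abstract}

\maketitle

\section{Introduction}
All rings below are commutative with identity, and local rings need not be Noetherian.  The \emph{content} $c(f)$ of a polynomial or power series $f$ over a ring $R$ is the ideal that its coefficients generate.  The inclusion $c(fg) \subseteq c(f)c(g)$ can be strict, but for polynomials the Dedekind-Mertens lemma gives
\begin{equation}\label{eqn:dm}
c(f)^r c(g) = c(f)^{r-1}c(fg)
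\end{equation}
with $r = 1+\deg g$.  Gilmer, Grams and Parker \cite{GGP} allowed $f$ to be a power series.  In another direction, Heinzer and Huneke \cite{HH} showed that for polynomials one can take $r=k$ whenever $c(g)$ is locally generated by $k$ elements.  We refer to \cite{CHH} for a partial converse.

Epstein and Shapiro \cite[Theorem 2.6]{ES} proved that $r=k$ also works for all $f,g \in R[\![X]\!]$ when $R$ is Noetherian.  They showed that no exponent need exist if $c(g)$ is not locally finitely generated, and they asked whether $r=k$ works over every ring when $k$ is finite.  It does not; see Byszewski \cite{By} and Park, Kang and Toan \cite{PKT}.  The latter authors proved \eqref{eqn:dm} over any ring with $r$ the local number of \emph{special} generators of $c(g)$, a number that depends on the series $g$ and not only on the ideal $c(g)$.  They also showed that $r=2$ suffices over a Pr\"ufer domain if $c(g)$ is locally principal.  The bound by special generators was studied further in \cite{VT}, and extended to any set of indeterminates in \cite{GTV}.

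Two problems remain.  Is there an exponent that depends only on $k$ and on the ring?  And over which rings is the exponent $k$ correct?

For the first, let $\nu(R)$ be the supremum of the number of members of a finite chain of primes $\p$ such that $R_\p$ is not Noetherian.  Our main theorem (Theorem~\ref{mainthm}) says that over any ring, \eqref{eqn:dm} holds with
\[
r = k + \min\{\nu(R),\, \dim R\}
\]
as soon as this number is finite.  Since $\nu(R)=0$ for Noetherian $R$, this contains the theorem of Epstein and Shapiro.  For a domain of dimension $d \geq 1$ one can take $r=k+d-1$.  If the primes of each $R_\m$ are totally ordered, one can take $r=k+1$ in any dimension, which extends the result on Pr\"ufer domains just quoted.

For the second, Theorem~\ref{thm:tame} shows that the exponent $k$ works for all $g$ of finitely generated content if and only if it works for the polynomials $g=t-X$, and it translates this into a condition on the ideals of $R$.  For local rings, this determines exactly when the question of Epstein and Shapiro has a positive answer.  Every Laskerian ring satisfies the condition, whereas a polynomial ring $R[T]$ does so only if $R$ is locally Noetherian.

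Section~\ref{sec:gen} extends these theorems to modules and to any set of indeterminates.  In the last section we show that each of our bounds is attained, for every $k$ and every dimension, and that there is no bound in terms of $k$ alone.

In place of the inductions on coefficients used in \cite{HH} and \cite{ES}, we realize the difference between the two sides of \eqref{eqn:dm} as a quotient of a hypercohomology module on $\PP^{k-1}_R$.  Arguments of this type are familiar in the study of syzygies (see for instance \cite{Gr}), and the tensor powers that we use correspond to the polarized formula of \cite{CHH}.  A different geometric approach to the Dedekind-Mertens formula, for Ohm-Rush algebras, appears in \cite{Ep}.

\section{Results}\label{sec:results}

If $M$ is an $R$-module and $u \in M[\![X]\!]$, we write $c(u)$ for the submodule generated by the coefficients of $u$.  For $f,g \in R[\![X]\!]$ and $r\geq 1$, put
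\[
C_r := c(f)^r c(g)/c(f)^{r-1}c(fg).
\]
Thus \eqref{eqn:dm} says that $C_r=0$, and it then holds for all larger $r$.  The formation of $C_r$ commutes with localization of $R$.  We begin with two known facts.

\begin{lemma}\label{lem:unit}
Let $u \in M[\![X]\!]$, and let $v \in R[\![X]\!]$ be a series whose first nonzero coefficient is a unit.  Then $c(uv)=c(u)$.
\end{lemma}

\begin{proof}
Let $v_i$ be that coefficient.  The coefficient of $X^{n+i}$ in $uv$ is $v_iu_n$ plus a linear combination of the $u_m$ with $m<n$.  By induction, each $u_n$ lies in $c(uv)$.  The other inclusion is clear.
\end{proof}

For a finite sequence $\bx = x_1, \dotsc, x_n$ in $R$, let $\Cech(\bx) = \bigotimes_i (R \to R_{x_i})$ be the \v{C}ech complex, in degrees $0,\dotsc,n$, and put $H^q_\bx(N) = H^q(N \otimes \Cech(\bx))$.  This module depends only on $N$ and the radical of $(\bx)$, and each of its elements is killed by a power of $(\bx)$; see \cite[Section 2]{HM}.  If $\bx' = x_1, \dotsc, x_{n-1}$, there is an exact sequence of complexes
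\begin{equation}\label{eqn:cech}
0 \to \Cech(\bx')_{x_n}[-1] \to \Cech(\bx) \to \Cech(\bx') \to 0.
\end{equation}
The next lemma, with its proof, is the module version of \cite[Proposition 2.4]{HM}.

\begin{lemma}\label{lem:groth}
Suppose that every chain of primes in the support of an $R$-module $N$ has at most $e$ members.  Then $H^q_\bx(N)=0$ for all $\bx$ and all $q \geq e$.
\end{lemma}

\begin{proof}
We induct on $e$.  If $e=0$, then $N=0$.  Let $e \geq 1$.  After localizing, we may assume that $(R,\m)$ is local, that $N \neq 0$, and that all $x_i$ lie in $\m$.  Now induct on $n$, the case $n=0$ being clear.  By \eqref{eqn:cech}, the sequence
\[
H^{q-1}_{\bx'}(N_{x_n}) \to H^q_\bx(N) \to H^q_{\bx'}(N)
\]
is exact.  The last term vanishes by the induction on $n$.  A chain in the support of $N_{x_n}$ over $R_{x_n}$ has at most $e-1$ members, since it can be extended by $\m$ in the support of $N$.  So the first term vanishes too.
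\end{proof}

We now fix notation that will be in force through Proposition~\ref{pr:vanish}.  Let $A = R[Y_1, \dotsc, Y_k]$, with $k \geq 1$, and let $A_1$ be its module of linear forms.  Let
\[
G = \sum_i \ell_i X^i \in A_1[\![X]\!], \qquad f = \sum_i a_i X^i \in M[\![X]\!],
\]
where the $\ell_i$ generate $A_1$ and the $a_i$ generate the $R$-module $M$.  Let $D$ be the graded $A$-module obtained from $M \otimes_R A$ by factoring out the coefficients of $fG$.  For $r\geq 1$, let $Q_r$ be the degree one component of the $r$-fold tensor power $D \otimes_A \cdots \otimes_A D$.  Explicitly, $Q_r$ is the quotient of $M^{\otimes r} \otimes_R A_1$ by the elements
\[
\sum_{i=0}^n m_1 \otimes \cdots \otimes m_{j-1} \otimes a_{n-i} \otimes m_{j+1} \otimes \cdots \otimes m_r \otimes \ell_i,
\]
where $n \geq 0$, $1 \leq j \leq r$, and the $m$'s range over $M$.  All of this commutes with arbitrary base change of $R$.

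The link with \eqref{eqn:dm} is as follows.  Let $f,g \in R[\![X]\!]$, and suppose that $c(g)$ is generated by the coefficients $e_1, \dotsc, e_k$ that occupy $k$ distinct positions in $g$.  Write the $i$th coefficient of $g$ as $\ell_i(e_1, \dotsc, e_k)$ for a linear form $\ell_i$, choosing $\ell_i = Y_h$ at the position of $e_h$.  Take $M=c(f)$.  Then substituting $e_h$ for $Y_h$ and multiplying the factors gives a surjection
\begin{equation}\label{eqn:onto}
Q_r \twoheadrightarrow C_r.
\end{equation}

Returning to the general notation, choose $n_0$ such that $\ell_0, \dotsc, \ell_{n_0}$ generate $A_1$.  List the increasing $k$-tuples from $\{0, \dotsc, n_0\}$ in lexicographic order, and let $\Delta_1, \dotsc, \Delta_w \in R$ be the determinants of the corresponding $k$-tuples of linear forms.  These determinants generate the unit ideal.  Put
\[
R_j := \big(R/(\Delta_1, \dotsc, \Delta_{j-1})\big)_{\Delta_j}.
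\]

\begin{lemma}\label{lem:echelon}
Let $i_1 < \cdots < i_k$ be the $j$th tuple.  Over $R_j$, the forms $\ell_{i_1}, \dotsc, \ell_{i_k}$ are a basis for the linear forms, and whenever $i<i_h$, the form $\ell_i$ is a linear combination of $\ell_{i_1}, \dotsc, \ell_{i_{h-1}}$.
\end{lemma}

\begin{proof}
The first claim holds because $\Delta_j$ is a unit.  For the second, we may assume that $i$ is not in the tuple.  Let $p \geq h$.  By Cramer's rule, the coefficient of $\ell_{i_p}$ in $\ell_i$ is $\pm\Delta_{j'}/\Delta_j$, where the $j'$th tuple results from replacing $i_p$ by $i$ and sorting.  Since $i<i_p$, we have $j'<j$, so this coefficient is zero.
\end{proof}

Let $\PP = \Proj A$, and let $\cD$ be the sheaf associated to $D$.  A free presentation of $M$, together with the coefficients of $fG$, gives a graded free presentation of $D$.  Sheafifying it, we obtain a complex
\[
\cL = (\cL^{-1} \to \cL^0)
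\]
with cokernel $\cD$, in which $\cL^0$ is a direct sum of copies of $\cO$ and $\cL^{-1}$ is a direct sum of copies of $\cO$ and $\cO(-1)$.  For $r \geq 0$ and a quasi-coherent sheaf $\cW$ on $\PP$, or a bounded complex of such sheaves, define
\[
T^i_r(\cW) := \mathbb{H}^i(\PP,\, \cW \otimes \cL^{\otimes r}).
\]
This hypercohomology is computed by the \v{C}ech complex of the cover by the $k$ affine open sets $U_h = D_+(Y_h)$, and the terms of $\cL$ are flat.  Hence the functors $T^i_r$ take short exact sequences to long exact sequences, take quasi-isomorphisms to isomorphisms, and commute with direct limits.  In particular we have the following principle.
\begin{itemize}
\item[($*$)] Let $\cI$ be an ideal sheaf of finite type, and suppose that the sheaf $\cW$ is the union of its subsheaves $\cW_n = (0:_\cW \cI^n)$.  If $T^i_r(\cW_{n+1}/\cW_n)=0$ for all $n \geq 0$, then $T^i_r(\cW)=0$.
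\end{itemize}

\begin{lemma}\label{lem:QT}
For $r \geq 1$, we have $Q_r \cong T^0_r(\cO(1))$.
\end{lemma}

\begin{proof}
The term of $\cL^{\otimes r}(1)$ in degree $-p$ is a direct sum of sheaves $\cO(1-a)$ with $0 \leq a \leq p$.  Over any ring, $H^q(\PP, \cO(b))=0$ for $q>0$ unless $q=k-1$ and $b \leq -k$ \cite[Tag 01XT]{Stacks}.  So in the hypercohomology spectral sequence, a nonzero term $H^q(\PP, (\cL^{\otimes r})^{-p}(1))$ with $q>0$ has $q=k-1$ and $p \geq k+1$, and lies in total degree at most $-2$.  Therefore $T^0_r(\cO(1))$ is the cokernel of the map on global sections from the term of degree $-1$ to the term of degree $0$.  Only $\cO$ and $\cO(1)$ occur in these two terms, so this map is the degree one part of the corresponding map of graded free modules.  The latter map presents $D^{\otimes r}$.
\end{proof}

\begin{lemma}\label{lem:stratum}
Let $\cW$ be a quasi-coherent sheaf on which $\Delta_j$ acts invertibly.  Suppose that each section of $\cW$ over each $U_h$ is killed by a power of $(\Delta_1, \dotsc, \Delta_{j-1})$.  Then $T^i_r(\cW)=0$ for $i \geq k-r$.
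\end{lemma}

\begin{proof}
By ($*$), we may assume that $\Delta_1, \dotsc, \Delta_{j-1}$ kill $\cW$, and then we may replace $R$ by $R_j$.  After a linear change of variables, we have $\ell_{i_h} = Y_h$ for all $h$, in the notation of Lemma~\ref{lem:echelon}.  We prove the following by descending induction on $h$, for $1 \leq h \leq k+1$.  The case $h=1$ is the lemma.

\vspace{3pt}
\noindent \textit{Claim}: If $Y_1, \dotsc, Y_{h-1}$ kill $\cW$, then $T^i_r(\cW)=0$ for $i>k-h-r$.
\vspace{3pt}

If $h=k+1$, then $\cW=0$.  Let $h \leq k$, let $\iota \colon U_h \to \PP$ be the inclusion, and consider the exact sequence
\[
0 \to \cW' \to \cW \to \iota_*\iota^*\cW \to \cW'' \to 0.
\]
The sheaves $\cW'$ and $\cW''$ are killed by $Y_1, \dotsc, Y_{h-1}$ and vanish on $U_h$.  By ($*$) and the inductive hypothesis, $T^i_r(\cW') = T^i_r(\cW'')=0$ for $i>k-h-1-r$.

Let $B$ be the coordinate ring of $U_h$ modulo $Y_1/Y_h, \dotsc, Y_{h-1}/Y_h$, and let $L$ be the complex of free $B$-modules induced by $\cL$.  Since $\iota$ is affine, $T^i_r(\iota_*\iota^*\cW)$ is the $i$th cohomology of $\Gamma(U_h,\cW) \otimes_B L^{\otimes r}$.  By Lemma~\ref{lem:echelon}, the image of $G/Y_h$ in $B[\![X]\!]$ has the form $X^{i_h}+(\text{higher terms})$.  So Lemma~\ref{lem:unit} shows that the differential of $L$ is surjective.  It is then split, and $L$ is homotopy equivalent to a module placed in degree $-1$.  Thus $T^i_r(\iota_*\iota^*\cW)=0$ for $i \neq -r$.

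Now let $i>k-h-r$, so that $i>-r$.  The module $T^i_r(\cW/\cW')$ lies in an exact sequence between $T^{i-1}_r(\cW'')=0$ and $T^i_r(\iota_*\iota^*\cW)=0$.  As $T^i_r(\cW')=0$ as well, the claim follows.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\cW$ be a quasi-coherent sheaf and $e$ an integer.  Suppose that $H^q_\bx(\Gamma(U_h,\cW))=0$ for all $h$, all finite sequences $\bx$ in $R$, and all $q>e$.  Then $T^i_r(\cW)=0$ for $i \geq k+e-r$.
\end{lemma}

\begin{proof}
Fix $i \geq k+e-r$, and put $\cW^{(j)} = \cW \otimes_R \Cech(\Delta_1, \dotsc, \Delta_j)$.  By \eqref{eqn:cech}, there are exact sequences
\[
T^i_r(\cW^{(j)}) \to T^i_r(\cW^{(j-1)}) \to T^i_r\big((\cW^{(j-1)})_{\Delta_j}\big).
\]
The cohomology sheaves $\mathcal{H}^q$ of $(\cW^{(j-1)})_{\Delta_j}$ vanish for $q>e$, and they satisfy the hypotheses of Lemma~\ref{lem:stratum}.  Hence $T^{i-q}_r(\mathcal{H}^q)=0$ for all $q$, and filtering the complex by its truncations shows that the last term above is zero.  The complex $\cW^{(w)}$ is exact, because the $\Delta_j$ generate the unit ideal.  By descending induction on $j$, we reach $T^i_r(\cW^{(0)}) = T^i_r(\cW)=0$.
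\end{proof}

\begin{prop}\label{pr:vanish}
Let $e \geq 0$ be an integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $Q_r \otimes_R R_j=0$ for all $j$ and all $r \geq k$.
\item If $H^q_\bx(R)=0$ for all $\bx$ and all $q>e$, then $Q_r=0$ for $r \geq k+e$.  In particular, this holds if $\dim R \leq e$.
\item Let $Z$ be the set of primes $\p$ such that $M_\p$ is not finitely generated over $R_\p$.  If every chain in $Z$ has at most $e$ members, then $Q_r=0$ for $r \geq k+e$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), change base to $R_j$ and apply Lemmas~\ref{lem:QT} and~\ref{lem:stratum} to $\cO(1)$.  For (b), apply Lemmas~\ref{lem:QT} and~\ref{lem:glue} to $\cO(1)$, whose sections over $U_h$ form a free $R$-module.  The last sentence of (b) follows from Lemma~\ref{lem:groth}, since a chain of primes then has at most $e+1$ members.

For (c), we first observe that $\cD \otimes_R R_\p=0$ for $\p \notin Z$.  Indeed, this sheaf on $\PP^{k-1}_{R_\p}$ is of finite type.  At any point, after trivializing $\cO(1)$, the series $G$ becomes a nonzero power series over the residue field.  So every fiber of the sheaf is zero by Lemma~\ref{lem:unit}, and Nakayama's lemma applies.

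By Lemma~\ref{lem:QT}, it is now enough to show that
\[
T^i_r(\cW)=0 \quad \text{for all quasi-coherent sheaves } \cW \text{ and all } i \geq k+e-r.
\]
We induct on $r$.  For $r=0$ this holds because $\PP$ is covered by $k$ affine open sets.  Let $r \geq 1$.  The two-term complex $\cW \otimes \cL$ has some quasi-coherent kernel $\mathcal{K}$, and its cokernel is $\cW \otimes \cD$.  Since $T^i_r(\cW) = T^i_{r-1}(\cW \otimes \cL)$, we obtain an exact sequence
\[
T^{i+1}_{r-1}(\mathcal{K}) \to T^i_r(\cW) \to T^i_{r-1}(\cW \otimes \cD).
\]
The first term vanishes by induction, as $i+1 \geq k+e-(r-1)$.  The $R$-modules $\Gamma(U_h, \cW \otimes \cD)$ have support contained in $Z$.  By Lemma~\ref{lem:groth}, we may apply Lemma~\ref{lem:glue} to $\cW \otimes \cD$ with $e-1$ in place of $e$.  As $i \geq k+(e-1)-(r-1)$, the last term vanishes too.
\end{proof}

\begin{thm}\label{mainthm}
Let $R$ be any nonzero ring, let $g \in R[\![X]\!]$, and let $k \geq 1$ be an integer such that $c(g)_\m$ can be generated by $k$ elements for every maximal ideal $\m$.  Then
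\[
c(f)^r c(g) = c(f)^{r-1}c(fg)
\]
for all $f \in R[\![X]\!]$ and all integers $r \geq k+\min\{\nu(R), \dim R\}$.  The same equation holds in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ is a domain of dimension $d \geq 1$, and $r \geq k+d-1$;
\item the primes of each $R_\m$ are totally ordered by inclusion, and $r \geq k+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Neither $\nu$ nor the dimension increases under localization, so we may assume that $R$ is local (with $\dim R \leq d$ in case (i)).  We may also assume that $f$ and $g$ are nonzero, and that $k$ is the minimal number of generators of $c(g)$.  A minimal generating set can be chosen among the coefficients of $g$, so we have the surjection \eqref{eqn:onto}.  If $R_\p$ is Noetherian, then $c(f)_\p$ is finitely generated.  Hence the first assertion follows from parts (b) and (c) of Proposition~\ref{pr:vanish}.

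In case (i), let $J = (c(fg) :_R c(g))$.  By Lemma~\ref{lem:unit}, the inclusion $c(fg) \subseteq c(g)$ becomes an equality over the fraction field.  Since $c(g)$ is finitely generated, $J \neq 0$.  Moreover $J$ kills $C_r$, so $C_r$ is a quotient of $Q_r \otimes_R R/J$.  This module vanishes by Proposition~\ref{pr:vanish}(b), applied over $R/J$, which is zero or has dimension at most $d-1$.

In case (ii), the radical ideals of $R$ are totally ordered.  So each finitely generated ideal has the same radical as a principal ideal, and $H^q_\bx(R)=0$ for $q>1$.  Now apply Proposition~\ref{pr:vanish}(b) with $e=1$.
\end{proof}

Multiplying the equation by $c(g)^{r-1}$, we obtain a bound on reduction numbers.

\begin{cor}\label{cor:red}
For $f$, $g$ and $r$ as in Theorem~\ref{mainthm}, we have
\[
(c(f)c(g))^r = c(fg)\,(c(f)c(g))^{r-1}.
\]
That is, $c(fg)$ is a reduction of $c(f)c(g)$ with reduction number at most $r-1$.
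\end{cor}

We turn to the rings over which $r=k$ is enough.  The only obstruction is the presence of modules that resemble the group $\mathbb{Z}[1/p]/\mathbb{Z}$.

\begin{defn}
An $R$-module is \emph{tame} if it has no nonzero subquotient $E$ such that $tE=E$ and $E_t=0$ for some $t \in R$.  The ring $R$ is \emph{tame} if it is tame as a module over itself.
\end{defn}

\begin{thm}\label{thm:tame}
The following are equivalent for any ring $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Whenever $f,g \in R[\![X]\!]$, and $c(g)$ is finitely generated and is locally generated by $k \geq 1$ elements, one has $c(f)^kc(g) = c(f)^{k-1}c(fg)$.
\item For all $t \in R$ and $f \in R[\![X]\!]$, one has $c((t-X)f)=c(f)$.
\item $R$ is tame.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (b) is the case $g=t-X$, $k=1$ of (a).

Suppose that (c) fails.  Then there are ideals $J \subsetneq I$ and $t\in R$ such that $E=I/J$ satisfies $tE=E$ and $E_t=0$.  Choose $a_0 \in I \setminus J$ with $ta_0 \in J$, and then $a_1, a_2, \dotsc \in I$ with $ta_{i+1} - a_i \in J$.  For $f = \sum a_iX^i$, we have $c((t-X)f) \subseteq J$ and $c(f) \not\subseteq J$.  Thus (b) fails.

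Finally, assume (c).  Let $f$, $g$, $k$ be as in (a), and put $C=C_k$.

\vspace{3pt}
\noindent \textit{Claim}: There are $\delta_1, \dotsc, \delta_n \in R$ that generate the unit ideal and satisfy
\begin{equation}\label{eqn:strata}
\big(C/(\delta_1, \dotsc, \delta_{j-1})C\big)_{\delta_j}=0 \quad \text{for all } j.
\end{equation}

\begin{proof}[Proof of claim]
Property \eqref{eqn:strata} is preserved when sequences are concatenated.  So it suffices to find, for each maximal ideal $\m$, a finite sequence that has this property and is not contained in $\m$.  Since $c(g)$ is finitely generated, there is $s \notin \m$ such that $c(g)_s$ is generated by $k'$ coefficients of $g$ in distinct positions, where $0 \leq k' \leq k$.  If $k'=0$, the single element $s$ will do.  Otherwise, form $G$ in $k'$ variables over $R_s$, so that $Q_k$ maps onto $C_s$ by \eqref{eqn:onto}.  For each of the resulting determinants $\Delta_j \in R_s$, choose $\delta_j \in sR$ whose image is $\Delta_j$ times a power of $s$.  These elements generate the unit ideal of $R_s$, so they do not all lie in $\m$.  They satisfy \eqref{eqn:strata} by Proposition~\ref{pr:vanish}(a).
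\end{proof}

Suppose that $C \neq 0$.  Since $C = (\delta_1, \dotsc, \delta_n)C$, there is a largest $j \leq n$ such that $E = C/(\delta_1, \dotsc, \delta_{j-1})C$ is nonzero.  Then $\delta_jE=E$ by the choice of $j$, and $E_{\delta_j}=0$ by \eqref{eqn:strata}.  But $E$ is a subquotient of $c(g)$, hence of $R$.  This contradicts (c).
\end{proof}

Since \eqref{eqn:dm} can be checked locally, the question of Epstein and Shapiro has a positive answer over $R$ whenever every $R_\m$ is tame, and the converse holds if $R$ is local.  By Theorem~\ref{mainthm}, zero-dimensional rings and one-dimensional domains are tame.  The next corollary gives more examples.  It also shows that once a variable is adjoined to the coefficient ring, a local Noetherian hypothesis cannot be avoided.  Recall that a ring is \emph{Laskerian} if each of its proper ideals is a finite intersection of primary ideals.

\begin{cor}\label{cor:tame}
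\begin{enumerate}[label=\textup{(\alph*)}]
\item If $R$ is Laskerian, then \eqref{eqn:dm} holds with $r=k$ whenever $c(g)$ is locally generated by $k\geq 1$ elements.
\item The polynomial ring $R[T]$ satisfies the conditions of Theorem~\ref{thm:tame} if and only if $R_\m$ is Noetherian for every maximal ideal $\m$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Localizations of Laskerian rings are Laskerian, so it is enough to show that $R$ is tame.  For $t\in R$, the chain $(J:t^n)$ stabilizes when $J$ is primary, and hence for every ideal $J$.  Thus any submodule $E$ of $R/J$ with $E_t=0$ is killed by a power of $t$.  If also $tE=E$, then $E=0$.

(b) If each $R_\m$ is Noetherian, then $\nu(R[T])=0$ and Theorem~\ref{mainthm} applies.  Suppose instead that some $R_\m$ has a chain $I_0 \subsetneq I_1 \subsetneq \cdots$ of finitely generated ideals.  For $n\geq 1$, let $I_n'$ be a maximal proper submodule of $I_n$ containing $I_{n-1}$, and let $J_n' \subsetneq J_n$ be the contractions of $I_n'$ and $I_n$ to $R$.  Then $J_n \subseteq J_{n+1}'$, and $J_n/J_n'$ is isomorphic to $\kappa := R/\m$, since it embeds in $I_n/I_n'$.  Divide $\N = \{0,1,2,\dotsc\}$ into consecutive blocks of sizes $1,2,3,\dotsc$, and let $n(i)$ be the size of the block containing $i$.  Then $\bigoplus_i J_{n(i)}T^i$ and $\bigoplus_i J'_{n(i)}T^i$ are ideals of $R[T]$, with quotient $\bigoplus_{n \geq 1} \kappa[T]/(T^n)$.  This quotient maps onto $\kappa[T,T^{-1}]/\kappa[T]$, so $R[T]$ is not tame.
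\end{proof}

\section{Modules and several variables}\label{sec:gen}

Let $\cX$ be any set of indeterminates and $N$ any $R$-module.  We write $N[\![\cX]\!]$ for the module of all formal sums of monomials in $\cX$ with coefficients in $N$.  A monomial has only finitely many factorizations, so $R[\![\cX]\!]$ is a ring and acts on $N[\![\cX]\!]$.  It is the largest of the three power series rings considered in \cite{GTV}, so the following result applies to all three.

\begin{thm}
Theorem~\ref{mainthm} holds for $f \in R[\![\cX]\!]$ and $g \in N[\![\cX]\!]$.  If $R$ is tame, then so does statement \textup{(a)} of Theorem~\ref{thm:tame}.
\end{thm}

\begin{proof}
The surjection \eqref{eqn:onto} exists equally well when $c(g)$ is a submodule of $N$.  We used the inclusion $c(g) \subseteq R$ only in the last step of Theorem~\ref{thm:tame}, so we must check that a finitely generated module over a tame ring is tame.  Cyclic modules are tame, and it remains to treat extensions.  Suppose that $N_0 \subseteq N_1$, with $N_0$ and $N_1/N_0$ tame.  Let $E = V/V'$ be a subquotient of $N_1$ with $tE=E$ and $E_t=0$.  Its quotient $(V+N_0)/(V'+N_0)$ has the same two properties, and so is zero.  Hence $E \cong (V \cap N_0)/(V' \cap N_0)$, which is zero as well.

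The ordering of the powers of $X$ was used only in Lemmas~\ref{lem:unit} and~\ref{lem:echelon}.  Lemma~\ref{lem:unit} holds, by transfinite induction, for any well-ordering of the monomials that is compatible with multiplication.  Lemma~\ref{lem:echelon} requires in addition that $A_1$ be generated by the coefficients of $G$ at some finite initial segment of the monomials.

Given $G$, we construct such an ordering.  There is a finite set $\cX_0 \subseteq \cX$ such that the coefficients of $G$ at the monomials in $\cX_0$ generate $A_1$.  Well-order $\cX \setminus \cX_0$.  Compare two monomials by their exponents in the largest variable of $\cX \setminus \cX_0$ in which they differ.  If there is no such variable, compare their $\cX_0$-parts in the degree-lexicographic order.  This is a well-ordering compatible with multiplication, and each monomial in $\cX_0$ has finitely many predecessors.  With this ordering the proofs in Section~\ref{sec:results} apply unchanged.
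\end{proof}

\section{Sharpness and a question}

We show that none of the bounds in Theorem~\ref{mainthm} or Corollary~\ref{cor:red} can be lowered, even when $g$ is a polynomial.

\begin{example}\label{ex:sharp}
Let $k \geq 1$ and $d \geq 0$, and assume that $n := k+d-1 \geq 1$.  Let $F$ be a field, and let $B$ be the localization of $F[t_0, \dotsc, t_{d-1}]$ at the ideal of the variables.  Let
\[
S = B[e_1, \dotsc, e_k, a_0, a_1, a_2, \dotsc],
\]
graded by total degree in the $e$'s and $a$'s.  Put $f = \sum_{i \geq 0} a_iX^i$ and
\[
g = \sum_{l=0}^n b_lX^l := e_1\sum_{l=0}^{d-1} t_lX^l + \sum_{h=2}^{k} e_hX^{d+h-2} + e_1X^n,
\]
so that $c(g) = (e_1, \dotsc, e_k)$.  Let $I = (t_0^{i+1}a_i : i \geq 0)$ if $d \geq 1$, and let $I=0$ if $d=0$.  We claim that
\begin{equation}\label{eqn:witness}
a_0^ne_1^n \notin c(f)^{n-1}c(fg) + I + S_{>2n}.
\end{equation}

The ideal on the right is homogeneous in the $a$'s and in the $e$'s separately.  So it suffices to find a $B$-linear map $\theta$ on the component of $S$ of bidegree $(n,n)$ that kills the corresponding component of the ideal but not $a_0^ne_1^n$.

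Let $H$ be the quotient of $F[Z_1^{\pm1}, \dotsc, Z_n^{\pm1}]$ by the span of the monomials having some positive exponent.  This is a module over $F[\![Z_1, \dotsc, Z_n]\!]$, with $F$-basis the monomials $Z_1^{-i_1}\cdots Z_n^{-i_n}$ for $i_1, \dotsc, i_n \geq 0$.  Let $\overline{H}$ be the module of coinvariants of $H$ under the symmetric group.  It is a module over the ring $\Lambda$ of symmetric power series, and the orbits of the basis monomials form an $F$-basis for it.  Define an $F$-algebra map $\phi \colon B[e_1, \dotsc, e_k] \to \Lambda$ by $\phi(e_1)=1$ and
\[
\sum_{l=0}^n \phi(b_l)X^l = (X-Z_1)\cdots(X-Z_n).
\]
This sends $t_0, \dotsc, t_{d-1}, e_2, \dotsc, e_k$ to the elementary symmetric functions, up to sign, so it is defined on the localization $B$.  For $p \in B[e_1, \dotsc, e_k]$ homogeneous of degree $n$, set
\[
\theta(a_{i_1}\cdots a_{i_n}\,p) = \phi(p)\,[Z_1^{-i_1}\cdots Z_n^{-i_n}] \in \overline{H}.
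\]
This does not depend on the order of the indices, and $\theta(a_0^ne_1^n) = [1] \neq 0$.

The coefficient of $X^m$ in $fg$ is $\sum_{l \leq m} a_{m-l}b_l$, where $b_l=0$ for $l>n$.  Multiply it by $a_{i_2}\cdots a_{i_n}p$, where $p \in B[e_1, \dotsc, e_k]$ is homogeneous of degree $n-1$, and apply $\theta$.  The result is $\phi(p)$ times the class of
\[
\Big(\sum_{l=0}^n \phi(b_l)Z_1^l\Big) \cdot Z_1^{-m}Z_2^{-i_2}\cdots Z_n^{-i_n},
\]
because the terms with $l>m$ vanish in $H$.  The expression in parentheses is zero, as $Z_1$ is a root of $(X-Z_1)\cdots(X-Z_n)$.  When $d\geq 1$, the map $\theta$ also kills the multiples of $t_0^{i+1}a_i$, since $\phi(t_0) = \pm Z_1\cdots Z_n$.  This proves \eqref{eqn:witness}.

Now let $R = S/(I+S_{>2n})$.  It has a nilpotent ideal with quotient $B$, so it is local of dimension $d$.  By \eqref{eqn:witness}, both \eqref{eqn:dm} and the equation in Corollary~\ref{cor:red} fail over $R$ for $r=k+d-1$.  If $d \geq 1$, then the $a_i$ vanish in $R_{t_0}$, which is therefore Noetherian.  Hence $\nu(R) \leq d$, and Theorem~\ref{mainthm} forces $\nu(R)=d$.  Thus the exponents $k+\dim R$ and $k+\nu(R)$ are both optimal.
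\end{example}

The example also shows that no exponent depends on $k$ alone.  For $k=1$, the series $f$ and $g$ are defined over the subring $F[t_0, \dotsc, t_{d-1}, e_1, a_0, a_1, \dotsc]$ of $S$.  So over a polynomial ring in countably many variables over a field, polynomials $g$ with principal content require arbitrarily large exponents.

\begin{example}
Keep the notation of Example~\ref{ex:sharp}, and let $K$ be the fraction field of $S$.  Embed $S$ in $K[\![z]\!]$ by sending a homogeneous element $s$ of degree $j$ to $sz^j$.  Let $\q = z^{2n+1}K[\![z]\!]$ and $R' = S + \q$.  Then $R'$ is a domain with $R'/\q \cong S/S_{>2n}$.  For $0 \neq x \in R'$, the ideal $xR'$ contains $x\q$, and hence a power of $\q$.  So every nonzero prime of $R'$ contains $\q$, and $\dim R' = d+1$.

The ideal $c(g)$ of $R'$ is generated by $k$ elements.  As $R'$ maps onto $R$, both \eqref{eqn:dm} and the equation in Corollary~\ref{cor:red} fail over $R'$ for $r = k+\dim R'-2$.  Thus the bound in case (i) of Theorem~\ref{mainthm} is optimal.  When $d=1$, the ring $R'$ has exactly three primes, and they form a chain, so the bound in case (ii) is optimal too.
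\end{example}

The bounds are sharp as functions of $k$, $\nu(R)$ and $\dim R$, but they need not be attained over a given ring, as Theorem~\ref{thm:tame} shows.  Define $\tau(R)$ in the same way as $\nu(R)$, counting only the primes $\p$ for which $R_\p$ is not tame.  Noetherian rings and zero-dimensional rings are tame, so $\tau(R) \leq \min\{\nu(R), \dim R\}$.  This suggests a common refinement of our two theorems.

\vspace{3pt}
\noindent \textbf{Question:} If $c(g)$ is locally generated by $k \geq 1$ elements and $\tau(R)$ is finite, does \eqref{eqn:dm} hold with $r=k+\tau(R)$?
\vspace{3pt}

The answer is yes when $\tau(R)=0$, by Theorem~\ref{thm:tame}, but we have not settled the general case.  Nor do we know whether every localization of a tame ring is tame.  If so, local finite generation of $c(g)$ would suffice in Theorem~\ref{thm:tame}(a) for non-local rings as well.

\begin{thebibliography}{99}

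\bibitem{By}
J.~Byszewski, \emph{Some remarks about the Dedekind-Mertens lemma}, Banach Center Publ. \textbf{108} (2016), 31--36.

\bibitem{CHH}
A.~Corso, W.~Heinzer, and C.~Huneke, \emph{A generalized Dedekind-Mertens lemma and its converse}, Trans. Amer. Math. Soc. \textbf{350} (1998), 5095--5109.

\bibitem{Ep}
N.~Epstein, \emph{The Ohm-Rush content function IV: Geometry, fibers, and transitivity}, arXiv:2612.39988.

\bibitem{ES}
N.~Epstein and J.~Shapiro, \emph{A Dedekind-Mertens theorem for power series rings}, Proc. Amer. Math. Soc. \textbf{144} (2016), 917--924.

\bibitem{GTV}
L.~T.~N. Giau, P.~T. Toan, and T.~N. Vo, \emph{Dedekind-Mertens lemma for power series in an arbitrary set of indeterminates}, Vietnam J. Math. \textbf{50} (2022), 45--58.

\bibitem{GGP}
R.~Gilmer, A.~Grams, and T.~Parker, \emph{Zero divisors in power series rings}, J. Reine Angew. Math. \textbf{278/279} (1975), 145--164.

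\bibitem{Gr}
M.~L. Green, \emph{The Eisenbud-Koh-Stillman conjecture on linear syzygies}, Invent. Math. \textbf{136} (1999), 411--418.

\bibitem{HM}
T.~D. Hamilton and T.~Marley, \emph{Non-Noetherian Cohen-Macaulay rings}, J. Algebra \textbf{307} (2007), 343--360.

\bibitem{HH}
W.~Heinzer and C.~Huneke, \emph{The Dedekind-Mertens lemma and the contents of polynomials}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1305--1309.

\bibitem{PKT}
M.~H. Park, B.~G. Kang, and P.~T. Toan, \emph{Dedekind-Mertens lemma and content formulas in power series rings}, J. Pure Appl. Algebra \textbf{222} (2018), 2299--2309.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{VT}
T.~N. Vo and P.~T. Toan, \emph{The power series Dedekind-Mertens number}, Comm. Algebra \textbf{47} (2019).

\end{thebibliography}

\end{document}
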